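\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vH}{\vc{H}}
\newcommand{\vE}{\vc{E}}
\newcommand{\vX}{\vc{X}}
\newcommand{\vY}{\vc{Y}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vp}{\vc{p}}
\newcommand{\ve}{\vc{e}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\Curl}{{\bf curl}\,}
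\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\title{\bf On chaotic reversals of the magnetic field in the MHD system with an insulating exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscous and resistive incompressible fluid fills a ball surrounded by a perfect electric isolator. We ask how the magnetic field observed outside can evolve if the forcing is independent of time. We show:
\begin{enumerate}
\item Any finite set of multipole coefficients can be made to follow any dissipative system of ordinary differential equations compatible with the symmetry $\vH \mapsto -\vH$. This holds on an attracting invariant manifold, up to scaling and an arbitrarily small error in the vector field.
\item For open sets of forcings and initial data, the magnetic dipole reverses infinitely often. The intervals between reversals are chaotic, with statistics as close as we wish to those of independent trials.
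\item The fluid may be driven by a body force, at any magnetic Prandtl number. It may also be driven by a positive heat source alone, if viscosity and thermal diffusivity are large.
\end{enumerate}
\end{abstract}

{\small
\noindent {\bf 2020 Mathematics Subject Classification:} 76W05 (primary); 35B27, 37L10, 37D45, 86A25 (secondary)

\medbreak
\noindent {\bf Keywords:} MHD system, perfect electric isolator, nonlinear dynamo, field reversal, invariant manifold

\tableofcontents
}

\section{Introduction}
\label{i}

The magnetic field of a planet is maintained by the motion of an electrically conducting liquid in its core. We take the core to be the unit ball $\Omega \subset R^3$, and choose units in which the magnetic permeability and the electric resistivity equal one. In the Boussinesq approximation, the equations are
\begin{align}
\partial_t \vu + \vu \cdot \nabla \vu + 2 \bo \times \vu + \nabla p &= \nu \Delta \vu + \Curl \vH \times \vH + \vt x + \vc{f}, \quad \Div \vu = 0, \label{i1}\\
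\partial_t \vt + \vu \cdot \nabla \vt &= \kappa \Delta \vt + Q, \label{i2}\\
\partial_t \vH + \Curl (\vH \times \vu) + \Curl \Curl \vH &= 0, \quad \Div \vH = 0. \label{i3}
\end{align}
Here $\vu$ is the velocity, $\vt$ the temperature, and $\vH$ the magnetic field. The following data are all independent of time:

$\nu > 0$ \dotfill viscosity (magnetic Prandtl number)

$\kappa > 0$ \dotfill thermal diffusivity

$\bo \in R^3$ \dotfill angular velocity of the frame

$\vc{f} = \vc{f}(x)$ \dotfill body force

$Q = Q(x)$ \dotfill heat source

\noindent The wall is rigid and isothermal, and the exterior is a \emph{perfect electric isolator}:
\begin{equation} \label{i4}
\vu = 0,\ \vt = 0,\ \vH = \vH_{\rm ext} \ \mbox{on}\ \partial \Omega, \qquad
\Curl \vH_{\rm ext} = 0,\ \Div \vH_{\rm ext} = 0,\ \vH_{\rm ext} \in L^2(R^3 \setminus \Omega).
\end{equation}

The mathematical study of this transmission problem goes back to Ladyzhenskaya and Solonnikov \cite{LadSol}. B\v rezina and Feireisl \cite{BreFei} derived the magnetic condition in \eqref{i4}, together with several other ones, as a singular limit for the compressible MHD system, and obtained global weak solutions. Bedrossian, Schang, and Weber \cite{BeScWe} constructed weak solutions for a model of the whole core of the Earth.

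The reason for accepting a non--local boundary condition is that $\vH_{\rm ext}$ is the quantity one measures. The existence theory does not say how it behaves. The most striking observed fact is that the dipole of the Earth keeps its polarity for long periods and then \emph{reverses}, at apparently random times. Reversals have been seen in simulations, starting with Glatzmaier and Roberts \cite{GlaRob}, and in the laboratory, see Berhanu et al.\ \cite{Ber}. They are usually explained by means of low--dimensional models, see Rikitake \cite{Rik}, Chossat and Armbruster \cite{ChoArm}, or P\'etr\'elis et al.\ \cite{PFDV}.

Rigorous dynamo theory deals mainly with the initial growth of the field. We mention the kinematic dynamos of Backus \cite{Bac}, Herzenberg \cite{Her}, Childress \cite{Chi}, and Roberts \cite{Rob}, the fast dynamo of Coti Zelati, Sorella, and Villringer \cite{CZSV}, and the nonlinear instability results of G\'erard-Varet \cite{GV} and Navarro-Fern\'andez and Villringer \cite{NFV}. We are not aware of any proof that a steadily forced MHD system admits aperiodic reversals.

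Our aim is to give such a proof. In fact, we show that the symmetry $\vH \mapsto - \vH$ is essentially the only restriction the equations impose on the slow dynamics of the exterior field.
\begin{itemize}
\item {\bf Universality.} Choose $n$ multipole coefficients of $\vH_{\rm ext}$ and an odd vector field $F$ on $R^n$ that points inward on a sphere. For a suitable steady forcing, these coefficients are coordinates on an attracting invariant manifold, and evolve according to a vector field arbitrarily close to $F$ after scaling.
\item {\bf Reversals.} In particular, there are strange attractors on which the dipole stays close to one of two opposite values and switches between them at irregular times.
\item {\bf Driving mechanism.} Both statements hold for mechanical forcing ($Q = 0$) with arbitrary $\nu$, $\kappa$, $\bo$. This includes the small values of $\nu$ typical of liquid metals. They also hold for purely thermal forcing ($\vc{f} = 0$, $Q > 0$) if $\nu$ and $\kappa$ are large.
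\end{itemize}

The idea is to place many small, marginally stable dynamos in the fluid. Each has one amplitude and a cubic nonlinearity, and weak flows between them produce an arbitrary linear coupling. Several ingredients are borrowed. Realization of vector fields on centre manifolds is a method developed for parabolic equations by Pol\'a\v cik \cite{Pol}. Its combination with networks and fast--slow reductions is due to Vakulenko \cite{Vak1}, who also applied it to non--magnetic convection \cite{Vak2}. We use the $\alpha$--effect of Steenbeck, Krause, and R\"adler \cite{SKR}, cf.\ \cite{Chi}, \cite{Rob}, and a third order drift related to the pumping effect of Drobyshevski and Yuferev \cite{DroYuf}. Our elementary dynamo consists of two pieces feeding each other, as in \cite{Her}.

Section \ref{P} contains the functional setting and the facts on invariant manifolds we use. In Section \ref{Z}, we analyze two singular limits of the linear induction equation. The main results are formulated in Section \ref{M} and proved in Section \ref{A}.

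\section{Problem with steady forcing}
\label{P}

\subsection{Weak formulation}

Let
\[
\mathbb{V} = \left\{ \vH \in W^{1,2}(R^3; R^3) \ \Big|\ \Div \vH = 0,\ \Curl \vH = 0 \ \mbox{in}\ R^3 \setminus \overline{\Omega} \right\},
\]
and let $\mathbb{L}$ be its closure in $L^2$. The induction equation, including its boundary condition, means
\[
\frac{\rm d}{{\rm d}t} \int_{R^3} \vH \cdot \bfphi \dx = \int_\Omega (\vu \times \vH - \Curl \vH) \cdot \Curl \bfphi \dx \quad \mbox{for all}\ \bfphi \in \mathbb{V}.
\]
The form $\int_\Omega |\Curl \vH|^2$ defines a self--adjoint operator in $\mathbb{L}$ with compact resolvent. Its lowest eigenvalue is the classical decay rate $\pi^2$ of the dipole mode.

We use the phase space
\[
\mathbb{X} = \left\{ \vu \in W^{1,2}_0(\Omega; R^3) \ \Big|\ \Div \vu = 0 \right\} \times W^{1,2}_0(\Omega) \times \mathbb{V}.
\]
If $\mathcal{A}$ denotes the diffusion operator of the system, then $\mathbb{X} = D(\mathcal{A}^{1/2})$. The quadratic terms are bounded from $\mathbb{X}$ to $L^{3/2}(\Omega)$, hence to $D(\mathcal{A}^{-1/4})$. Thus for $\vc{f}, Q \in L^2$ the problem \eqref{i1}--\eqref{i4} is a semilinear parabolic equation in the sense of Henry \cite{Hen}. It generates a smooth local semiflow on $\mathbb{X}$ commuting with $\vH \mapsto - \vH$.

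\subsection{The exterior field}

Let $Y$ be a homogeneous harmonic polynomial of degree $l \geq 1$. The corresponding multipole (Gauss) coefficient is
\begin{equation} \label{P1}
g_Y(\vH) = (2l+1) \int_{\partial \Omega} (\vH \cdot \vc{n}) Y \,{\rm d}S = \int_\Omega \Curl \vH \cdot (\nabla Y \times x) \dx .
\end{equation}
The second equality follows from $-\Delta (x \cdot \vH) = x \cdot \Curl \Curl \vH$ and the multipole expansion of the Newtonian potential. Note that $|g_Y(\vH)| \leq C \| \vH \|_{L^2(R^3 \setminus \Omega)}$. The choice $Y = x_1, x_2, x_3$ gives the vector $\int_\Omega x \times \Curl \vH \dx$, twice the dipole moment. We fix linearly independent $Y_1, \dots, Y_n$ and write $g = (g_{Y_1}, \dots, g_{Y_n})$.

\begin{Definition}[\bf Realization of a vector field] \label{DP1}
Let $D \subset R^n$ be a closed ball centered at the origin. Let $F$ be a smooth odd vector field on $R^n$ pointing strictly inward on $\partial D$, and let $r \geq 1$, $\delta > 0$. The forcing $(\vc{f}, Q)$ \emph{realizes $F$ with accuracy $\delta$ in $C^r$} if there are $\sigma > 0$ and a $C^r$ embedding $\Psi : D \to \mathbb{X}$ with the following properties:
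\begin{itemize}
\item {\bf Observation.} The magnetic component $\vH$ of $\Psi(q)$ satisfies $g(\vH) = \sigma q$.
\item {\bf Invariance.} There is an odd vector field $\widetilde F$, pointing inward on $\partial D$, with $\| \widetilde F - F \|_{C^r(D)} < \delta$, such that $t \mapsto \Psi(q(\sigma^2 t))$ solves \eqref{i1}--\eqref{i4} whenever $\dot q = \widetilde F(q)$.
\item {\bf Attraction.} If $q_0$ is an interior point of $D$, any solution starting at a sufficiently small distance $\epsilon$ from $\Psi(q_0)$ is global. It stays within $C \epsilon e^{-ct}$ of one of the solutions $\Psi(q(\sigma^2 t))$, for some constants $C, c > 0$.
\end{itemize}
\end{Definition}

\subsection{The induction operator}

For a bounded real matrix field $\alpha$ on $\Omega$, let $L_\alpha$ be the operator in $\mathbb{L}$ given by
\[
\langle L_\alpha \vH, \bfphi \rangle = \int_\Omega (\alpha \vH - \Curl \vH) \cdot \Curl \bfphi \dx .
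\]
A flow $\vu$ corresponds to $\alpha = \vu \times$. All spaces are complexified when spectra are discussed. Given an electromotive force $\vE \in L^2(\Omega)$, we write $S_\alpha(\lambda) \vE$ for the solution $\vH \in \mathbb{V}$ of
\[
\langle (\lambda - L_\alpha) \vH, \bfphi \rangle = \int_\Omega \vE \cdot \Curl \bfphi \dx, \quad \bfphi \in \mathbb{V}.
\]
Every functional on $\mathbb{V}$ has the form on the right, with $\vE$ depending boundedly on it. Thus $S_\alpha$ determines the resolvent. Setting $T = S_0$, we have $S_\alpha = (I - T \alpha)^{-1} T$. We shall work on the set
\[
\mathcal{Z} = \{ \Re \lambda \geq 0,\ |\lambda| \geq 1 \} \cup \{ |\lambda| = 1 \} .
\]

We need two fundamental solutions of $\lambda - \Delta$, the \emph{decaying} one and the \emph{entire} one:
\begin{equation} \label{P2}
G_\lambda(x) = \frac{e^{-\sqrt{\lambda}|x|}}{4 \pi |x|} \quad (\Re \lambda \geq 0), \qquad
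G_\lambda(x) = \frac{\cosh (\sqrt{\lambda}|x|)}{4 \pi |x|} \quad (|\lambda| < 2).
\end{equation}
Let $\vE$ be supported in a closed ball $K \subset \Omega$, and let $\chi \in C^\infty_c(\Omega)$ equal $1$ near $K$. With either choice,
\begin{equation} \label{P3}
T(\lambda) \vE = \Curl (\chi\, G_\lambda * \vE) + T(\lambda) \big( [\Delta, \chi]\, G_\lambda * \vE \big) = \Curl (\chi\, G_\lambda * \vE) + \int_K \mathcal{N}_\lambda(\cdot, y) \vE(y) \dy .
\end{equation}
By interior regularity, $y \mapsto \mathcal{N}_\lambda(\cdot, y)$ is bounded in $C^1(K; \mathbb{V} \cap C^1(K))$. The bound is uniform in $\lambda$, because the commutator term is exponentially small for large $|\lambda|$. In particular, $T(\lambda)$ may be applied to Dirac masses. Finally, $T(0) \vE = \Curl G_0 * (\Pi \vE)$, where $\Pi$ is the Helmholtz projection in $\Omega$.

\subsection{Invariant manifolds}

We recall two classical results, see Henry \cite[Chapter 6]{Hen}, Vanderbauwhede and Iooss \cite{VanIoo}, and Fenichel \cite{Fen}. A manifold has the \emph{tracking property} if any solution starting at a small distance $\epsilon$ from it stays within $C \epsilon e^{-ct}$ of a solution on the manifold. For a local manifold, this is required as long as the latter solution remains in a fixed smaller neighbourhood of the equilibrium.

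\begin{Proposition}[\bf Centre manifold] \label{PP1}
Let $(\vu_*, \vt_*, 0)$ be an equilibrium for the forcing $(\vc{f}_*, Q_*)$. Suppose that $0$ is a semisimple eigenvalue of $L_{\vu_* \times}$ of multiplicity $N$. Suppose that the rest of its spectrum, and the spectrum of the linearization of \eqref{i1}, \eqref{i2}, lie in $\Re \lambda < 0$. Let $r$ be given.

Then for $(\vc{f}, Q)$ close to $(\vc{f}_*, Q_*)$ in $L^2$ the equilibrium persists, and lies on a locally invariant $C^r$ manifold of dimension $N$. The manifold is a graph over a ball of fixed size in the continued spectral subspace, and is tangent to this subspace. It is symmetric under $\vH \mapsto -\vH$, depends continuously in $C^r$ on $(\vc{f}, Q)$, and has the tracking property.
\end{Proposition}

\begin{Proposition}[\bf Slow manifold] \label{PP2}
Let $P, R$ be bounded by a constant $C_0$ in $C^{r+1}(R^{n_1} \times R^{n_2})$. If $\Lambda \geq \Lambda_0(C_0, r)$, the system
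\[
\dot q = P(q,w), \qquad \dot w = - \Lambda w + R(q,w)
\]
has an invariant graph $w = \psi(q)$ with the tracking property, and $\| \psi \|_{C^r} \leq C(C_0, r)/\Lambda$. If $P$, $R$ are odd, so is $\psi$.
\end{Proposition}

\section{Singular limits in the induction equation}
\label{Z}

\subsection{Admissible families}

We first describe the spectral situation we wish to create. Fix $n' \geq n$. Choose linear forms $l_1, \dots, l_{N/2}$ on $R^{n'}$ whose cubes span all cubic forms, and define the injective map
\[
A_0 : R^{n'} \to R^N, \qquad A_0 y = \big( l_j(y), 2 l_j(y) \big)_{j = 1}^{N/2} .
\]
A homogeneous cubic map $C : R^N \to R^N$ is called \emph{rich} if the components of $A_0 y + C(A_0 y)$ span the space of all sums of a linear and a cubic form in $y$. Richness is an open condition, and is preserved if $C$ is multiplied by a non--zero number. The map $b \mapsto (b_j^3)_{j=1}^N$ is rich, as $l_j + l_j^3$ and $2 l_j + 8 l_j^3$ span $l_j$ and $l_j^3$.

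Let $\mathcal{B}$ be the closed ball of radius $\rho$ about the origin in $R^{N \times N} \times R^{n \times N}$. We consider matrix fields $\alpha_c \in L^\infty(\Omega)$ and bounded operators $\mathcal{R}_c : L^2(\Omega; R^{3 \times 3}) \to L^4(\Omega; R^3)$, both continuous in $c \in \mathcal{B}$. The operator $\mathcal{R}_c$ will represent the velocity generated by a given Maxwell stress.

\begin{Definition}[\bf Admissible family] \label{DZ1}
The family $(\alpha_c, \mathcal{R}_c)$ is \emph{admissible} if the following holds for all $c \in \mathcal{B}$:
\begin{itemize}
\item {\bf Spectrum.} $L_{\alpha_c}$ has no spectrum in $\mathcal{Z}$. Its spectral subspace for the unit disc has a real basis $\vH_1(c), \dots, \vH_N(c)$, continuous in $c$. We write $\vH_b = \sum_j b_j \vH_j(c)$.
\item {\bf Linear part.} Let $L_{\alpha_c} \vH_b = \vH_{M(c) b}$ and $g(\vH_b) = \Gamma(c) b$. For a fixed matrix $\Gamma_0$,
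\begin{equation} \label{Z1}
\big| \big( M(c), \Gamma(c) - \Gamma_0 \big) - c \big| < \rho / 2 .
\end{equation}
\item {\bf Cubic part.} Define $J_c : L^2(\Omega) \to R^N$ by $\frac{1}{2 \pi i} \oint_{|\lambda| = 1} S_{\alpha_c}(\lambda) \vE \,{\rm d}\lambda = \vH_{J_c \vE}$. The map
\begin{equation} \label{Z2}
C_c(b) = J_c \big( \mathcal{R}_c (\vH_b \otimes \vH_b) \times \vH_b \big)
\end{equation}
is rich.
\end{itemize}
\end{Definition}

\begin{Lemma} \label{LZ1}
Let $(\alpha_c, \mathcal{R}_c)$ be admissible, and let $(\alpha^\ep_c, \mathcal{R}^\ep_c)$ be families such that $L_{\alpha^\ep_c}$ has no spectrum in $\mathcal{Z}$. Suppose that, uniformly for $c \in \mathcal{B}$ and $|\lambda| = 1$,
\[
S_{\alpha^\ep_c}(\lambda) \to S_{\alpha_c}(\lambda) \ \mbox{in}\ \mathcal{L}\big(L^2; (L^2 \cap L^4)(R^3)\big), \qquad \mathcal{R}^\ep_c \to \mathcal{R}_c \ \mbox{in}\ \mathcal{L}(L^2; L^4).
\]
Then $(\alpha^\ep_c, \mathcal{R}^\ep_c)$ is admissible for small $\ep$.
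\end{Lemma}

\begin{proof}
The resolvents converge in $\mathcal{L}(\mathbb{L}; L^2 \cap L^4)$ on the unit circle. Hence the Riesz projections $P^\ep_c$ and the operators $L_{\alpha^\ep_c} P^\ep_c$ converge in the same norm, and $P^\ep_c$ has rank $N$. Take $P^\ep_c \vH_j(c)$ as the new basis. It converges in $L^2 \cap L^4$, and $M$, $\Gamma$, $J_c$ converge as well. By H\"older's inequality, so does \eqref{Z2}. The remaining conditions are open and $\mathcal{B}$ is compact.
\end{proof}

\subsection{Rapidly oscillating flows}
\label{osc}

We treat two linear problems at once.
\begin{itemize}
\item {\bf Magnetic case.} Here $T(\lambda)$ is as above, $\mathsf{B}(\vv, \vX) = \vv \times \vX$, and $\lambda \in \mathcal{Z}$.
\item {\bf Hydrodynamic case.} Here $\vE$ is a matrix field, $\mathsf{B}(\vv, \vX) = - \vv \otimes \vX - \vX \otimes \vv$, and $\Re \lambda \geq 0$. The field $\vX = T(\lambda) \vE$, extended by zero, solves
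\[
\lambda \vX - \nu \Delta \vX + 2 \bo \times \vX + \nabla p = \Div \vE, \quad \Div \vX = 0, \quad \vX|_{\partial \Omega} = 0 .
\]
\end{itemize}
Put $s = 7/8$, so that $W^{s,2}(R^3) \subset L^4$. In both cases, the energy estimate shows that $T(\lambda) : L^2 \to W^{1,2}$ is uniformly bounded and that $\| T(\lambda) \|_{L^2 \to W^{s,2}} \to 0$ as $|\lambda| \to \infty$. The principal symbols are, respectively,
\[
\widehat T(k, \mu) \vE = \frac{i k \times \vE}{\mu + |k|^2}, \qquad \widehat T(k,\mu) \vE = \frac{i P_k (\vE k)}{\mu + \nu |k|^2},
\]
where $P_k$ is the orthogonal projection onto $k^\perp$.

For $m = 2$ or $m = 3$, consider real velocity fields
\begin{equation} \label{Z3}
\vu_\ep = \ep^{\frac{1}{m} - 1} \sum_{k} \vv^\ep_k(x) e^{i k \cdot x/\ep}, \qquad \vv^\ep_k = \vv_k + O(\ep) \ \mbox{in}\ C^1, \qquad k \cdot \vv_k = 0.
\end{equation}
The sum runs over a finite symmetric set of non--zero vectors. The amplitudes are smooth and supported in a fixed compact subset of $\Omega$. Define
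\begin{align*}
\alpha^{(2)}(\mu) \vX &= \sum_k \mathsf{B}\big( \vv_{-k}, \widehat T(k,\mu) \mathsf{B}(\vv_k, \vX) \big), \\
\alpha^{(3)}(\mu) \vX &= \sum_{k + k' + k'' = 0} \mathsf{B}\Big( \vv_{k''}, \widehat T(k + k', \mu) \mathsf{B}\big( \vv_{k'}, \widehat T(k,\mu) \mathsf{B}(\vv_k, \vX) \big) \Big).
\end{align*}

\begin{Lemma} \label{LZ2}
Let $\alpha$ be a bounded coefficient. If $m = 3$, assume $\alpha^{(2)} \equiv 0$. Suppose that
\[
\vX = T(\lambda) \big[ (\alpha + \alpha^{(m)}(0)) \vX + \vE \big]
\]
is uniquely solvable for all $\lambda$ under consideration. Then, for small $\ep$, the same is true of
\[
\vX = T(\lambda) \big[ \alpha \vX + \mathsf{B}(\vu_\ep, \vX) + \vE \big].
\]
The solution operators converge in $\mathcal{L}(L^2; L^2 \cap L^4)$, locally uniformly in $\lambda$. The conclusions are uniform over compact families of data.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Let $k \neq 0$, and let $\vY \in W^{s,2}$ be supported in a fixed compact set $K \subset \Omega$. We claim that, uniformly in $\lambda$,
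\begin{equation} \label{Z4}
\big\| T(\lambda) (e^{i k \cdot x/\ep} \vY) - \ep e^{i k \cdot x/\ep} \vY' \big\|_{W^{1,2}} + \big\| \vY' - \widehat T(k, \ep^2 \lambda) \vY \big\|_{L^2} \leq C \ep^s \| \vY \|_{W^{s,2}},
\end{equation}
where $\vY \mapsto \vY'$ is linear and uniformly bounded in $W^{s,2}$.

Take a smooth cut--off $\zeta$ equal to $1$ near the origin and supported in the ball of radius $|k|/2$. With $\mathsf{D} = -i \nabla$, set $\vY' = \widehat T(k + \ep \mathsf{D}, \ep^2 \lambda) \zeta(\ep \mathsf{D}) \vY$. This multiplier differs from $\widehat T(k, \ep^2 \lambda)$ by at most $C \min \{ 1, \ep |\xi| \}$ at frequency $\xi$, which bounds the second term in \eqref{Z4}.

The field $\ep e^{ik \cdot x/\ep} \vY'$ solves the problem in the whole space, without the Coriolis term, for the source $e^{ik \cdot x/\ep} \zeta(\ep \mathsf{D}) \vY$. This source differs from the given one by $O(\ep^s)$ in $L^2$. The solution is solenoidal, and has a vector potential given by a smooth multiplier with the same support. Outside any neighbourhood of $K$, this potential is $O(\ep^{j}/(1 + |\lambda|))$ in every Sobolev norm, for every $j$. Cutting it off, we get a solenoidal field compactly supported in $\Omega$. It solves the original problem up to an error $O(\ep^s)$ in the dual of the energy space, as the Coriolis term is $O(\ep)$. The energy estimate yields \eqref{Z4}.

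{\bf Step 2.} Given $\vX_0 \in W^{s,2}(R^3)$, let $\vY_{0,0} = \vX_0$ be the only amplitude of order zero. For $1 \leq j \leq m$, set $\vY_{j,0} = 0$ and
\[
\vY_{j,k} = \Big( \sum_{k' + k'' = k} \mathsf{B}(\vv^\ep_{k'}, \vY_{j-1,k''}) \Big)' \quad (k \neq 0), \qquad
\mathcal{C} \vX_0 = \sum_{j=1}^{m-1} \ep^{j/m} \sum_k e^{ik \cdot x/\ep} \vY_{j,k}.
\]
Then $\| \mathcal{C} \|_{W^{s,2} \to L^2 \cap L^4} \leq C \ep^{1/m}$. Apply $T \mathsf{B}(\vu_\ep, \cdot)$ to the term of order $j - 1$ in $\vX_0 + \mathcal{C} \vX_0$.

By \eqref{Z4}, the modes $k \neq 0$ reproduce the term of order $j$, up to $O(\ep^{j/m - 1 + s}) = o(1)$ in $W^{1,2}$. For $j = m$, the reproduced term is itself $O(\ep^{1-s})$ in $W^{s,2}$. The mode $k = 0$ is absent for $j = 1$. For $j \geq 2$ it gives $\ep^{j/m - 1} T \big[ \alpha^{(j)}(\ep^2 \lambda) \vX_0 + O_{L^2}(\ep^s) \big]$. Consequently,
\begin{equation} \label{Z5}
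\big( I - T \alpha - T \mathsf{B}(\vu_\ep, \cdot) \big) (I + \mathcal{C}) = I - T \big( \alpha + \alpha^{(m)}(\ep^2 \lambda) \big) + o(1) \quad \mbox{in}\ \mathcal{L}(W^{s,2}),
\end{equation}
uniformly in $\lambda$.

The right--hand side is uniformly invertible. For large $|\lambda|$ this holds because $T$ is small and $\alpha^{(m)}$ is bounded. For bounded $\lambda$ it follows from the hypothesis. Hence the first factor on the left is surjective. Being a compact perturbation of the identity, it is invertible. Its inverse is $I + \mathcal{C}$ composed with the inverse of \eqref{Z5}, and the convergence follows.
\end{proof}

Since $k \cdot \vv_k = 0$, the vector $\widehat T(k,\mu) \mathsf{B}(\vv_k, \vX)$ equals $i (k \cdot \vX) \vv_k/(\mu + |k|^2)$ in the magnetic case, and $-i (k \cdot \vX) \vv_k/(\mu + \nu |k|^2)$ in the hydrodynamic case. We draw three conclusions.

\begin{enumerate}
\item {\bf No mean effect on the momentum equation.} In the hydrodynamic case, the terms $k$ and $-k$ cancel, so $\alpha^{(2)} \equiv 0$.

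\item {\bf Helical flows generate any symmetric $\alpha$.} Let $(\ve', \ve'', k)$ be a positively oriented orthonormal basis, and $\vv_{\pm k} = a' \ve' \pm i a'' \ve''$ with real functions $a'$, $a''$. In the magnetic case, this pair contributes $- 4 a' a'' k \otimes k$ to $\alpha^{(2)}(0)$. Use six directions for which the matrices $k \otimes k$ form a basis of the symmetric matrices, and let $a''$ be a fixed cut--off. We obtain any smooth compactly supported symmetric matrix field, with $a'$ depending linearly on it. A solenoidal field of the form \eqref{Z3} is
\[
\vu_\ep = \ep^{1/2} \Curl \sum_k i k \times \vv_k\, e^{i k \cdot x/\ep}.
\]

\item {\bf Poloidal flows generate any velocity.} For real functions $\theta_k = \theta_{-k}$, the field
\begin{equation} \label{Z6}
\vu_\ep = \Curl \Curl (x \mathcal{P}_\ep), \qquad \mathcal{P}_\ep = \ep^{4/3} \sum_k |k|^{-2} \theta_k(x) e^{ik \cdot x/\ep},
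\end{equation}
has the form \eqref{Z3} with $m = 3$ and $\vv_k = \theta_k P_k x$. In the magnetic case $\alpha^{(2)} \equiv 0$, because $\vv_{-k} = \vv_k$, and
\[
\alpha^{(3)}(0) \vX = - \sum_{k + k' + k'' = 0} \det (\vv_k, \vv_{k'}, \vv_{k''}) \frac{(k \cdot \vX)\, k''}{|k|^2 |k''|^2}.
\]
Take the wave vectors $\pm k_1, \pm k_2, \pm k_3$, of common length $L$, with $k_1 + k_2 + k_3 = 0$ and $k_1 \times k_2 = \frac{\sqrt 3}{2} L^2 \ve$. Then $\det (P_{k_1} x, P_{k_2} x, P_{k_3} x) = - \frac{3 \sqrt 3}{8} w_{\ve}(x)$, where $w_{\ve}(x) = (x \cdot \ve) |x \times \ve|^2$. Therefore
\[
\alpha^{(3)}(0) \vX = - \frac{27}{8 L^2}\, \theta_{k_1} \theta_{k_2} \theta_{k_3}\, w_{\ve}\ \ve \times \vX .
\]
If several such hexagons have lengths $1, 3, 9, \dots$, no relation $k + k' + k'' = 0$ mixes them, and their contributions add up. Choose finitely many directions $\ve$ so that $\mathbb{G} = \sum_{\ve} w_{\ve}^2\, \ve \otimes \ve$ is invertible for $x \neq 0$. Any $\vv \in C^\infty_c(\Omega \setminus \{0\})$ equals $\sum_{\ve} w_{\ve}^2 (\ve \cdot \mathbb{G}^{-1} \vv) \ve$. Taking $\theta_{k_2}$, $\theta_{k_3}$ to be cut--offs, we achieve $\alpha^{(3)}(0) = \vv \times$, with $\theta_{k_1}$ depending linearly on $\vv$.
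\end{enumerate}

\subsection{A single dynamo cell}

We now work in $R^3$. For a matrix field $\alpha$ supported in a ball $\Omega_0$, set
\[
\mathcal{K}(\mu) \vE = \alpha\, \Curl G_\mu * \vE .
\]
This is a compact operator in $L^2(\Omega_0)$. The brackets $\langle \cdot, \cdot \rangle$ denote the bilinear $L^2$ pairing, for which $\Curl G_\mu *$ is symmetric. From now on we fix a number $\iota \geq 0$, which will be either $1/\nu$ or $0$.

\begin{Lemma} \label{LZ3}
There are a ball $\Omega_0$, a symmetric $\alpha_0 \in C^\infty_c(\Omega_0)$, a solenoidal $\vU_0 \in C^\infty_c(\Omega_0)$, and numbers $\varrho_t \to 1$ as $t \to 0$, such that
\[
\alpha_t = \varrho_t \alpha_0 + \vU_t \times, \qquad \vU_t = t \varrho_t \vU_0,
\]
has the following properties for small $t \neq 0$.
\begin{enumerate}
\item There are smooth non--zero fields with
\[
\bb = \Curl G_0 * \bx, \quad \bx = \alpha_t \bb, \qquad \bb^* = \Curl G_0 * \bx^*, \quad \bx^* = \alpha_t^T \bb^* .
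\]
As $t \to 0$, both $\bx$ and $\bx^*$ tend in $L^2$ to a field $\bx_0$. The vector $\vp = \int \bx_0 \dy$ satisfies $\vp \neq 0$, $p_3 = 0$.
\item For the decaying kernel and $\Re \mu \geq 0$, $\mu \neq 0$, the operator $I - \mathcal{K}(\mu)$ is invertible, and
\begin{equation} \label{Z7}
\big\| (I - \mathcal{K}(\mu))^{-1} \alpha_t - \mu^{-1} \bx \langle \bx^*, \cdot \rangle \big\| \leq C (1 + |\mu|^{-1/2}).
\end{equation}
For the entire kernel, this difference is holomorphic near $\mu = 0$.
\item Let $\vV$ be the solenoidal solution, with $\nabla \vV \in L^2(R^3)$ and $\vV \in L^6(R^3)$, of
\[
- \Delta \vV + \iota\, \Div (\vU_t \otimes \vV + \vV \otimes \vU_t) + \nabla p = \Div (\bb \otimes \bb).
\]
Then $\ell = \int_{R^3} (\vV \times \bb) \cdot \bb^* \dy \neq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\bf Step 1: The case $t = 0$.} Let $a_1, a_2 \geq 0$ be translates of one radial bump function of small radius $r_0$, centered at $\ve_3$ and $-\ve_3$. Set
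\[
\alpha_0 = a_1 \ve_1 \otimes \ve_1 + a_2 \ve_2 \otimes \ve_2 .
\]
The equation $\vE = \mathcal{K}(\mu) \vE$ means that $E_3 = 0$ and
\[
E_1(y) = a_1(y) \int k_\mu(y - y') E_2(y') \dy', \qquad E_2(y') = a_2(y') \int k_\mu(y - y') E_1(y) \dy ,
\]
where
\[
k_\mu(z) = - \partial_3 G_\mu(z) = \frac{z_3}{4 \pi |z|^3} (1 + \sqrt{\mu} |z|) e^{- \sqrt{\mu} |z|}.
\]
On the relevant set, $k_0 > 0$. By the Perron--Jentzsch theorem, we can adjust the height of the bumps so that the kernel of $I - \mathcal{K}(0)$ is spanned by one field $\bx_0$ with non--negative components. The kernel of the transposed operator is spanned by $\bb_0 = \Curl G_0 * \bx_0$. As $\langle \bx_0, \bb_0 \rangle > 0$, the eigenvalue $1$ is algebraically simple. The half--turn about $\ve_1 + \ve_2$ preserves $\alpha_0$, so $p_1 = p_2 > 0$ and $p_3 = 0$.

If $|\arg \zeta| \leq \pi/4$ and $\zeta \neq 0$, then $|1 + \zeta|^2 \leq 1 + 2 \Re \zeta + 2 (\Re \zeta)^2 < e^{2 \Re \zeta}$. Hence $|k_\mu| < k_0$ for $\Re \mu \geq 0$, $\mu \neq 0$. Taking absolute values in $\vE = \mathcal{K}(\mu) \vE$ and pairing with $\bb_0$, we get $\vE = 0$.

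For both kernels in \eqref{P2}, $\mathcal{K}(\mu) = \mathcal{K}(0) + \mu \mathcal{K}' + O(|\mu|^{3/2})$, with the same $\mathcal{K}'$. Since $\partial_\mu k_\mu|_{\mu = 0} = - \frac12 |z|^2 k_0$, we may normalize $\bx_0$ so that $\langle \mathcal{K}' \bx_0, \bb_0 \rangle = -1$.

{\bf Step 2: Small $t$.} Let $\vU_0$ be arbitrary for the moment, and let $\Omega_0$ contain all supports. The simple eigenvalue $1$ continues analytically if $\alpha_0$ is replaced by $\alpha_0 + t \vU_0 \times$. Let $\varrho_t$ be its reciprocal. As $\langle \vU_0 \times \bb_0, \bb_0 \rangle = 0$, we have $\varrho_t = 1 + O(t^2)$. The right and left eigenvectors give $\bx$ and $\bb^*$, normalized by $\langle \mathcal{K}' \bx, \bb^* \rangle = -1$. They are smooth by elliptic regularity.

Lyapunov--Schmidt reduction yields $(I - \mathcal{K}(\mu))^{-1} = \mu^{-1} \bx \langle \bb^*, \cdot \rangle + O(|\mu|^{-1/2})$ for $0 < |\mu| \leq \mu_0$, uniformly for small $t$. For the entire kernel the remainder is holomorphic. For $\Re \mu \geq 0$, $|\mu| \geq \mu_0$, the inverse is uniformly bounded, by Step 1 and because $\| \mathcal{K}(\mu) \| \to 0$ at infinity. This proves the first two assertions.

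{\bf Step 3: The derivative of $\ell$.} Up to scalar factors, $\bb = \bb_0 + t \bb_1 + O(t^2)$ and $\bb^* = \bb_0 - t \bb_1 + O(t^2)$ in $L^2 \cap L^4$, where
\[
\bb_1 = \Curl G_0 * (\alpha_0 \bb_1 + \vU_0 \times \bb_0).
\]
Let $\vV_0$ be the Stokes flow generated by $\Div (\bb_0 \otimes \bb_0)$. As $\vV \to \vV_0$ in $L^6$,
\[
\ell = - 2 t \langle \vV_0 \times \bb_0, \bb_1 \rangle + o(t).
\]
Since $\langle \vV_0 \times \bb_0, \bb_0 \rangle = 0$, the Fredholm alternative provides a solution of
\[
\bb' = \Curl G_0 * (\alpha_0 \bb' + \vV_0 \times \bb_0),
\]
unique up to multiples of $\bb_0$. By symmetry, $\langle \vV_0 \times \bb_0, \bb_1 \rangle = \langle \vU_0, \bb_0 \times \bb' \rangle$. Thus a suitable $\vU_0$ exists unless $\Curl (\bb_0 \times \bb') = 0$, that is, unless the Lie bracket satisfies
\begin{equation} \label{Z8}
[\bb_0, \bb'] = 0 \quad \mbox{in}\ R^3 .
\end{equation}

{\bf Step 4: Relation \eqref{Z8} fails at infinity.} Put $\Sigma = \int \bb_0 \otimes \bb_0 \dy$. The following expansions at infinity may be differentiated:
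\begin{align*}
\bb_0 &= \bb_\infty + O(|y|^{-3}), & \bb_\infty &= \frac{\vp \times y}{4 \pi |y|^3}, \\
\vV_0 &= \vV_\infty + O(|y|^{-3} \log |y|), & \vV_\infty &= \frac{|y|^2\, {\rm tr}\, \Sigma - 3 y \cdot \Sigma y}{8 \pi |y|^5}\, y .
\end{align*}
The field $\vV_\infty \times \bb_\infty$ is even and homogeneous of degree $-4$, so it extends to a homogeneous distribution on $R^3$. Subtracting this distribution from the source of $\bb'$, and using the multipole expansion for the rest, we get
\[
\bb' = \frac{\vp' \times y}{4 \pi |y|^3} + \vX + o(|y|^{-3}), \qquad - \Delta \vX = [\bb_\infty, \vV_\infty] \ \mbox{for}\ y \neq 0,
\]
with a constant vector $\vp'$ and a field $\vX$ homogeneous of degree $-3$.

Let $\vc{r} = \vp \times y$, and call a field axisymmetric if it is invariant under the rotations generated by $\vc{r}$. For any field $\vY$,
\[
4 \pi |y|^3 [\bb_\infty, \vY] = [\vc{r}, \vY] + 3 |y|^{-2} (\vY \cdot y)\, \vc{r}, \qquad
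4 \pi |y|^3 [\bb_\infty, \vY] \cdot y = \vc{r} \cdot \nabla (\vY \cdot y).
\]
A derivative along $\vc{r}$ has zero mean over rotations. Hence $\vY \cdot y$ is axisymmetric whenever $[\bb_\infty, \vY]$ is. By the first identity, $\vY$ itself is then axisymmetric if $[\bb_\infty, \vY] = 0$.

Assume \eqref{Z8}. Its leading term shows that $\vp' \times y$ is axisymmetric, so $\vp'$ is parallel to $\vp$. Subtracting a multiple of $\bb_0$ from $\bb'$, we may take $\vp' = 0$. The leading term is now $[\bb_\infty, \vX] = 0$. Thus $\vX$ is axisymmetric, hence so are $[\bb_\infty, \vV_\infty]$, $\vV_\infty \cdot y$, and $y \cdot \Sigma y$.

On the other hand, as $r_0 \to 0$, the components of $\bx_0$ are radial bumps up to a factor $1 + O(r_0)$. Therefore
\[
\Sigma = \frac{c\, p_1^2}{r_0} \Big( (\mathbb{I} - \ve_1 \otimes \ve_1) + (\mathbb{I} - \ve_2 \otimes \ve_2) + O(r_0) \Big), \quad c > 0 .
\]
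For small $r_0$, this form takes different values on $\ve_3$ and $(\ve_1 - \ve_2)/\sqrt 2$. Both are unit vectors orthogonal to $\vp$, a contradiction.
\end{proof}

\subsection{The limit of small cells}

Choose distinct points $z_1, \dots, z_N \in \Omega \setminus \{0\}$ on the line spanned by $\ve_1 - \ve_2$. Both these points and the vector $\vp$ lie in the plane $x_3 = 0$. Set
\[
\vc{s}_j(x) = \frac{\vp \times (x - z_j)}{4 \pi |x - z_j|^3}, \qquad \vc{B}_j = T(0)(\vp \delta_{z_j}), \qquad \vc{J}_j = \Pi \vc{s}_j .
\]
The differences $\vc{B}_j - \vc{s}_j$ and $\vc{J}_j - \vc{s}_j$ are harmonic in $\Omega$. If $\vE$ vanishes near $z_j$, then
\begin{equation} \label{Z9}
\vp \cdot (T(0) \vE)(z_j) = \int_\Omega \vE \cdot \vc{J}_j \dx, \qquad g_Y(T(0) \vE) = \int_\Omega \vE \cdot (\nabla Y \times x) \dx .
\end{equation}
A \emph{control} is a matrix field $\alpha' = a + \vU \times$, where $a$ is symmetric, $\vU$ is solenoidal, and both are smooth and compactly supported in $\Omega \setminus \{ 0, z_1, \dots, z_N \}$.

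\begin{Lemma} \label{LZ4}
The map taking a control to the pair of matrices
\[
M'_{jl} = \int_\Omega \alpha' \vc{B}_l \cdot \vc{J}_j \dx, \qquad \Gamma'_{il} = \int_\Omega \alpha' \vc{B}_l \cdot (\nabla Y_i \times x) \dx
\]
is onto $R^{N \times N} \times R^{n \times N}$.
\end{Lemma}

\begin{proof}
A functional annihilating the range is given by numbers $m_{jl}$ and polynomials $Z_l$ in the span of the $Y_i$. With $\vc{K}_l = \sum_j m_{jl} \vc{J}_j + \nabla Z_l \times x$, we have
\[
{\rm sym} \sum_l \vc{B}_l \otimes \vc{K}_l = 0, \qquad \Curl \sum_l \vc{B}_l \times \vc{K}_l = 0
\]
away from the points $z_j$. The strongest singularity at $z_l$ is $m_{ll}\, \vc{s}_l \otimes \vc{s}_l$, so $m_{ll} = 0$. Thus $\vc{K}_l$ and $\widetilde{\vc{B}}_l = \sum_j m_{lj} \vc{B}_j$ are analytic near $z_l$, and there
\[
\sum_j \vc{B}_j \otimes \vc{K}_j = \vc{s}_l \otimes \vc{K}_l + \widetilde{\vc{B}}_l \otimes \vc{s}_l + \mbox{analytic terms}.
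\]
The function $|x - z_l|$ is not a quotient of functions analytic at $z_l$, as one sees from the parity of the lowest Taylor terms. Hence the terms containing $\vc{s}_l$ vanish separately in both identities. The first one gives $\widetilde{\vc{B}}_l = - \vc{K}_l$. The second one then gives $[\vc{s}_l, \vc{K}_l] = 0$.

By analytic continuation, the last relation holds near $z_j$, $j \neq l$, as well. Its strongest singularity there is $m_{jl} (\vc{s}_l(z_j) \cdot \nabla) \vc{s}_j$. As $\vc{s}_l(z_j) \neq 0$, we get $m_{jl} = 0$. Finally, $\nabla Z_l \times x = \vc{K}_l = - \widetilde{\vc{B}}_l = 0$. So $Z_l$ is radial and harmonic with $Z_l(0) = 0$, whence $Z_l = 0$.
\end{proof}

For a solenoidal field $\vU$, let $\vV = \mathcal{R}[\vU] \vE$ solve
\begin{equation} \label{Z10}
- \Delta \vV + \iota \big[ \Div (\vU \otimes \vV + \vV \otimes \vU) + 2 \bo \times \vV \big] + \nabla p = \Div \vE, \quad \Div \vV = 0, \quad \vV|_{\partial \Omega} = 0 .
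\end{equation}
We call $\vU$ \emph{weak} if $2 \iota \| \vU \|_{L^3} \| \vV \|_{L^6} \leq \frac12 \| \nabla \vV \|_{L^2}$ for all $\vV \in W^{1,2}_0$. Problem \eqref{Z10} is then coercive.

\begin{Proposition} \label{PZ1}
There is an admissible family of the form $(a_c + \vU_c \times, \mathcal{R}[\vU_c])$. Here $a_c$ is symmetric, $\vU_c$ is solenoidal and weak, and both are affine functions of $c$ with values in $C^\infty_c(\Omega \setminus \{0\})$.
\end{Proposition}

\begin{proof}
Let $\Gamma_0$ and $\dot \Gamma_0$ be the value and the derivative at $\lambda = 0$ of the matrix with columns $g(T(\lambda)(\vp \delta_{z_l}))$. By Lemma \ref{LZ4}, there are controls $\alpha'_c$, linear in $c$, with
\begin{equation} \label{Z11}
(M', \Gamma' + \dot \Gamma_0 M') = c .
\end{equation}
We set
\[
\alpha_c(x) = \alpha'_c(x) + \sum_{j=1}^N \frac{1}{h} \alpha_t \Big( \frac{x - z_j}{h} \Big).
\]
The parameters are chosen small in the order $\rho$, $t$, $h$. We write $o(1)$ for quantities that can be made arbitrarily small by the last two choices, uniformly in $c$ and $\lambda$. The scaling preserves the $L^3$ norm, so $\vU_c$ is weak.

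{\bf Step 1: Reduction to $N$ unknowns.} We treat the ranges $\Re \lambda \geq 0$, $|\lambda| \geq 1$ and $0 < |\lambda| < 2$ together, using the corresponding kernel in \eqref{P2}. Let $\vH = T(\lambda)(\alpha_c \vH + \vE)$. For $y \in \Omega_0$, introduce
\[
\vE_0 = \alpha'_c \vH, \qquad \vE_j(y) = h^2 \alpha_t(y) \vH(z_j + h y), \qquad
\vc{w}_j(y) = \vH(z_j + hy) - h^{-2} (\Curl G_{h^2 \lambda} * \vE_j)(y).
\]
Thus $\vc{w}_j$ is the field in the $j$-th cell with its own contribution removed. We have
\begin{equation} \label{Z12}
\vH = T(\lambda) \Big[ \vE + \vE_0 + \sum_{j=1}^N h^{-3} \vE_j \Big( \frac{\cdot - z_j}{h} \Big) \Big], \qquad \vE_j = \mathcal{K}(h^2 \lambda) \vE_j + h^2 \alpha_t \vc{w}_j .
\end{equation}
The cells and the support of the control are separated. Therefore \eqref{P3} gives
\[
\vc{w}_j = (T(\lambda) \vE)(z_j + h\, \cdot) + \sum_{l=0}^N R_{jl} \vE_l, \qquad \vE_0 = \alpha'_c T(\lambda) \vE + \sum_{l=0}^N R_{0l} \vE_l,
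\]
with $\| R_{jl} \| \leq C$ for $j \geq 1$ and $\| R_{0l} \| \leq C \rho$, as operators in $L^2$. By Lemma \ref{LZ3},
\[
\vE_j = b_j \bx + O(h) \vc{w}_j, \qquad \lambda b_j = \langle \bx^*, \vc{w}_j \rangle ,
\]
where the operator $O(h)$ is holomorphic for $|\lambda| < 2$. For given $b$ and $\vE$, a Neumann series determines $\vE_0, \dots, \vE_N$. What remains is
\begin{equation} \label{Z13}
\big( \lambda - \mathcal{M}(\lambda) \big) b = \mathcal{J}(\lambda) \vE, \qquad \vH = \mathcal{H}(\lambda) b + \mathcal{S}(\lambda) \vE .
\end{equation}
In the second range of $\lambda$, the operators $\mathcal{M}$, $\mathcal{J}$, $\mathcal{H}$, $\mathcal{S}$ extend holomorphically to $|\lambda| < 2$. They are real for real $\lambda$.

{\bf Step 2: The cells do not interact directly.} The magnetic field is a pseudo--vector. By reflection in the plane $x_3 = 0$, the field $T(\lambda)(\vp \delta_{z_l})$ is normal to this plane at all its points. The same is true of its regular part at $z_l$. Consequently, $\langle \bx^*, R_{jl} \bx \rangle = o(1)$ for $j, l \geq 1$ and all $\lambda$. Using \eqref{Z9}, we obtain
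\begin{equation} \label{Z14}
\begin{aligned}
\mathcal{M}(\lambda) &= O(\rho), & \mathcal{M}(0) &= M' + O(\rho^2) + o(1), \\
g \mathcal{H}'(0) &= \dot \Gamma_0 + O(\rho), & g \mathcal{H}(0) &= \Gamma_0 + \Gamma' + O(\rho^2) + o(1),
\end{aligned}
\end{equation}
and $g \mathcal{H}(\lambda)$ is uniformly bounded. In particular, $\lambda - \mathcal{M}(\lambda)$ is invertible on $\mathcal{Z}$. Hence $L_{\alpha_c}$ has no spectrum there.

{\bf Step 3: The spectral subspace.} Let the index $i$ denote Taylor coefficients at $\lambda = 0$. By the contraction principle, the equation $M = \sum_i \mathcal{M}_i M^i$ has a real solution $M = \mathcal{M}(0) + O(\rho^2)$, continuous in $c$. Since $\lambda - \mathcal{M}(\lambda) = \lambda - M - \sum_i \mathcal{M}_i (\lambda^i - M^i)$, we can write
\[
\lambda - \mathcal{M}(\lambda) = W(\lambda) (\lambda - M)
\]
with $W$ holomorphic. By the maximum principle, $W = I + O(\rho)$ in the unit disc. Now \eqref{Z13} yields, for $k = 0, 1$,
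\begin{equation} \label{Z15}
\frac{1}{2 \pi \sqrt{-1}} \oint_{|\lambda| = 1} \lambda^k S_{\alpha_c}(\lambda) \,{\rm d} \lambda = \widetilde{\mathcal{H}} M^k \widetilde{\mathcal{J}}, \qquad
\widetilde{\mathcal{H}} = \sum_i \mathcal{H}_i M^i, \quad \widetilde{\mathcal{J}} = \sum_i M^i (W^{-1} \mathcal{J})_i .
\end{equation}

Put $\bb_j = h^{-2} \bb((\cdot - z_j)/h)$, and define $\bb^*_j$ in the same way. Their $L^q$ norms are of order $h^{3/q - 2}$ for $q = 2, 3, 4$. For $|\lambda| \leq 1$, the kernel $\nabla G_\lambda - \nabla G_0$ is locally bounded. Hence \eqref{P3} and \eqref{Z12} give, as $h \to 0$,
\[
\mathcal{H}(\lambda) b = \sum_j b_j \bb_j + o(h^{3/q - 2}) |b| \quad \mbox{in}\ L^q(\Omega).
\]
Next, $T(\lambda) \vE - \Curl G_0 * \vE$ is locally bounded in $\Omega$ by $C \| \vE \|_{L^2}$, since its Laplacian is $\lambda T(\lambda) \vE$. Moreover, $\| (T(\lambda) \vE)(z_j + h\, \cdot) \|_{L^2(\Omega_0)} \leq C h^{-1/2} \| \vE \|_{L^2}$, so all $\vE_l$ are $O(\| \vE \|_{L^2})$ when $b = 0$. Therefore
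\[
(\mathcal{J}(\lambda) \vE)_j = \langle \bb^*_j, \vE \rangle + O(1) \| \vE \|_{L^2}.
\]
By Cauchy's estimates,
\begin{equation} \label{Z16}
\widetilde{\mathcal{H}} b = \sum_j b_j \bb_j + o(h^{3/q - 2}) |b| \ \mbox{in}\ L^q(\Omega), \qquad
\widetilde{\mathcal{J}} \vE = Z_c \big( \langle \bb^*_j, \vE \rangle \big)_{j=1}^N + O(1) \| \vE \|_{L^2},
\end{equation}
where $Z_c = \sum_i M^i (W^{-1})_i = I + O(\rho)$.

Profiles with different $j$ concentrate at different points. So $\widetilde{\mathcal{H}}$ is injective and $\widetilde{\mathcal{J}}$ is surjective. By \eqref{Z15}, the spectral subspace consists of the fields $\vH_b = \widetilde{\mathcal{H}} b$, with $M(c) = M$ and $J_c = \widetilde{\mathcal{J}}$. Finally, \eqref{Z11} and \eqref{Z14} give $(M(c), \Gamma(c) - \Gamma_0) = c + O(\rho^2) + o(1)$, which implies \eqref{Z1}.

{\bf Step 4: The cubic part.} Keep $t \neq 0$ fixed and let $h \to 0$. By \eqref{Z16},
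\[
\vH_b \otimes \vH_b = \sum_j b_j^2\, \bb_j \otimes \bb_j + o(h^{-5/2}) |b|^2 \quad \mbox{in}\ L^2(\Omega).
\]
Approximate the field $\vV$ of Lemma \ref{LZ3}, in the Dirichlet norm, by a compactly supported solenoidal field. For small $h$, its rescaled copy at $z_j$ meets neither the other cells nor the control. The Coriolis term is of relative size $h^2$. Coercivity of \eqref{Z10} therefore gives
\[
\mathcal{R}[\vU_c] (\vH_b \otimes \vH_b) = \sum_j b_j^2 h^{-3} \vV \Big( \frac{\cdot - z_j}{h} \Big) + o(h^{-5/2}) |b|^2 \quad \mbox{in}\ L^6(\Omega).
\]
Apply H\"older's inequality with the exponents $6$, $3$, $2$. Products of profiles belonging to different cells are negligible, and we arrive at
\[
h^4 C_c(b) = \ell\, Z_c (b_j^3)_{j=1}^N + o(1) |b|^3 .
\]
As $\ell \neq 0$ and $Z_c = I + O(\rho)$, this map is rich.
\end{proof}

\section{Main results}
\label{M}

We can now formulate our results for the nonlinear problem \eqref{i1}--\eqref{i4}.

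\subsection{Dynamics of the exterior field}

\begin{Theorem}[\bf Universality] \label{MT1}
Let $g$ be any finite set of linearly independent multipole coefficients. Let $F$, $D$, $r$, $\delta$ be as in Definition \ref{DP1}, and let $\bo \in R^3$.
\begin{itemize}
\item {\bf Mechanical forcing.} For all $\nu > 0$ and $\kappa > 0$, there is $\vc{f} \in C^\infty_c(\Omega; R^3)$ such that $(\vc{f}, 0)$ realizes $F$ with accuracy $\delta$ in $C^r$.
\item {\bf Thermal forcing.} For all sufficiently large $\nu$ and $\kappa$, there is $Q \in C^\infty(\overline{\Omega})$, $Q > 0$, such that $(0, Q)$ realizes $F$ with accuracy $\delta$ in $C^r$.
\end{itemize}
In both cases, the conclusion holds for all forcings in an $L^2$ neighbourhood of the one constructed.
\end{Theorem}

\subsection{Reversals}

In the next statement, time is measured in units of $\sigma^{-2}$, and
\[
\vc{m} = \sigma^{-1} \int_\Omega x \times \Curl \vH \dx
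\]
is the normalized dipole moment.

\begin{Theorem}[\bf Chaotic reversals] \label{MT2}
Let $0 < T_0 < T_1$, let $\mathbb{P}$ be a probability measure on $[T_0, T_1]$, and let $k \geq 1$, $\delta > 0$. In each of the two cases of Theorem \ref{MT1}, there are a forcing, a number $\sigma > 0$, and a finite--dimensional positively invariant manifold $\mathcal{O} \subset \mathbb{X}$ with the following properties:
\begin{itemize}
\item {\bf Reversals never stop.} Along every solution in $\mathcal{O}$, the component $m_3$ changes sign at an infinite sequence of times $t_1 < t_2 < \dots \to \infty$. If $t \geq t_1$ and $|t - t_j| > \delta$ for all $j$, then $|\vc{m}(t) - \ve_3| < \delta$ or $|\vc{m}(t) + \ve_3| < \delta$.
\item {\bf Every history occurs.} For any sequence $(\tau_j)_{j \geq 1}$ in $[T_0, T_1]$, some solution in $\mathcal{O}$ satisfies $|t_{j+1} - t_j - \tau_j| < \delta$ for all $j$.
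\item {\bf Statistics.} For almost every solution in $\mathcal{O}$, the empirical distribution of blocks of $k$ consecutive intervals $t_{j+1} - t_j$ converges. The limit is independent of the solution, and lies within $\delta$ of $\mathbb{P}^{\otimes k}$ in the L\'evy--Prokhorov metric.
\item {\bf Stability.} Every solution starting in a certain open neighbourhood of $\mathcal{O}$ in $\mathbb{X}$ is global, and converges exponentially to a solution in $\mathcal{O}$.
\end{itemize}
Such a manifold exists also for all forcings sufficiently close in $L^2$.
\end{Theorem}

\begin{Remark}
If $\mathbb{P}$ is a truncated exponential law, we approximate the Poisson statistics commonly used to model the geomagnetic record.
\end{Remark}

\begin{Remark}
The forcing is designed for the purpose and has a fine spatial structure. The resulting dynamos operate close to onset, with weak and slowly varying fields, and the attraction is local. We make no claim about uniform heating, or about the mechanism that actually operates in the Earth. The compressible system of \cite{BreFei} is not covered, as Proposition \ref{PP1} does not apply to the equation of continuity.
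\end{Remark}

\section{Proof of the main results}
\label{A}

We first construct, case by case, forcings $(\vc{f}_c, Q_c)$ and equilibria $(\vu_c, \vt_c, 0)$, continuous in $c \in \mathcal{B}$, with the following two properties:
\begin{enumerate}
\item[(H1)] The linearization of \eqref{i1}, \eqref{i2} at $(\vu_c, \vt_c)$ has no spectrum in $\Re \lambda \geq 0$.
\item[(H2)] The family $(\vu_c \times, \mathcal{R}_c)$ is admissible. Here $\mathcal{R}_c \vE$ is the velocity in the stationary solution of this linearization with the force $\Div \vE$.
\end{enumerate}
Multiplying $\mathcal{R}_c$ by $\nu$ does not affect admissibility.

\subsection{Mechanical forcing}

Apply Proposition \ref{PZ1} with $\iota = 1/\nu$. Let $\vu_{\ep, c}$ be the helical flow of Section \ref{osc} that generates $a_c$. Set
\[
\vu_c = \vU_c + \vu_{\ep,c}, \quad \vt_c = 0, \qquad \vc{f}_c = \vu_c \cdot \nabla \vu_c + 2 \bo \times \vu_c - \nu \Delta \vu_c, \quad Q_c = 0 .
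\]
The linearized temperature equation is decoupled and stable.

For the momentum equation, use the hydrodynamic case of Lemma \ref{LZ2} with $\alpha = \mathsf{B}(\vU_c, \cdot)$. We have $\alpha^{(2)} = 0$, and $\vU_c$ is weak, so the limit problem is coercive for $\Re \lambda \geq 0$. This gives (H1) for small $\ep$, together with $\nu \mathcal{R}_c \to \mathcal{R}[\vU_c]$ in $\mathcal{L}(L^2; L^4)$.

The magnetic case of Lemma \ref{LZ2}, with $\alpha = \vU_c \times$, provides the remaining hypotheses of Lemma \ref{LZ1}. Thus (H2) holds for a fixed small $\ep$.

\subsection{Thermal forcing}

Apply Proposition \ref{PZ1} with $\iota = 0$. Then $\mathcal{R}[\vU_c]$ is the solution operator $\mathcal{R}_{\rm St}$ of the Stokes problem. We use Lemmas \ref{LZ2} and \ref{LZ1} twice. First, with $m = 2$, we replace $a_c + \vU_c \times$ by a flow compactly supported in $\Omega \setminus \{0\}$. Then, with $m = 3$, we replace this flow by one of the form \eqref{Z6}. The result is an admissible family $(\vv_c \times, \mathcal{R}_{\rm St})$ with
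\[
\vv_c = \Curl \Curl (x \mathcal{P}_c), \qquad \mathcal{P}_c \in C^\infty_c(\Omega).
\]
Since $\Curl (- \Delta \vv_c) = \Curl (x \Delta^2 \mathcal{P}_c)$, we have
\[
- \Delta \vv_c + \nabla p = \Theta_c x, \qquad \Theta_c = \Delta^2 \mathcal{P}_c + K_0 (1 - |x|^2),
\]
for any constant $K_0$. Take $K_0$ so large that $- \Delta \Theta_c > 0$, and set $\vc{f}_c = 0$, $Q_c = - \nu \kappa \Delta \Theta_c$.

With $\vt = \nu \Theta$, the stationary non--magnetic equations become
\[
- \Delta \vu + \nabla p - \Theta x = - \frac{1}{\nu} (\vu \cdot \nabla \vu + 2 \bo \times \vu), \qquad
- \Delta (\Theta - \Theta_c) = - \frac{1}{\kappa} \vu \cdot \nabla \Theta .
\]
By the implicit function theorem, they have solutions that tend to $(\vv_c, \Theta_c)$ in $W^{2,2} \subset L^\infty$ as $\nu, \kappa \to \infty$, uniformly in $c$. These are our equilibria. In the same variables, the linearized problem for $(\vV, \theta)$ reads
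\[
\frac{\lambda}{\nu} \vV - \Delta \vV + \nabla p - \theta x + O(\nu^{-1}) \vV = \frac{1}{\nu} \Div \vE, \qquad
\frac{\lambda}{\kappa} \theta - \Delta \theta + O(\kappa^{-1}) (\vV, \theta) = 0,
\]
with error operators acting from $W^{1,2}_0$ to its dual. By Poincar\'e's inequality, $|\int_\Omega \theta x \cdot \vV| \leq \pi^{-2} \| \nabla \theta \|_{L^2} \| \nabla \vV \|_{L^2}$. So this system is coercive for $\Re \lambda \geq 0$ and large $\nu$, $\kappa$. This proves (H1), and shows that $\nu \mathcal{R}_c \to \mathcal{R}_{\rm St}$.

Finally, $S_{\vv_c \times}(\lambda) : L^2 \to \mathbb{V}$ is uniformly bounded on $\mathcal{Z}$, and $\vu_c \to \vv_c$ in $L^\infty$. A Neumann series and Lemma \ref{LZ1} give (H2).

\subsection{Reduction to a cubic vector field}
\label{red}

By the Weierstrass theorem, we may assume that $F$ is an odd polynomial. We repeatedly use the following consequence of Proposition \ref{PP2}.

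Consider odd polynomial vector fields $X_\Lambda$ that have the form
\begin{equation} \label{A1}
\dot q = P(q,w), \qquad \dot w = - \Lambda w + R(q,w)
\end{equation}
in suitable odd coordinates, with $P$, $R$ independent of $\Lambda$. Prescribe a ball in the $q$--space, an order $r$, and a tolerance. Then we can fix $\Lambda$, a ball in the $(q,w)$--space, and a second tolerance with this property: \emph{every} odd vector field that is $C^{r+1}$--close to $X_\Lambda$ on the latter ball has a locally invariant odd graph over the former one. The graph is $C^r$--close to $w = 0$, and the reduced field is $C^r$--close to $P(q,0)$. Indeed, we include the perturbation in $P$ and $R$, and multiply both by an even cut--off.

Suppose $F$ has degree $2j + 1 \geq 5$. In each monomial of degree at least five, replace three factors by the corresponding component of a new variable $v$, standing for $q^{\otimes 3}$. We get $F(q) = \widehat F(q, q^{\otimes 3})$, with $\widehat F$ odd and of degree at most $2j - 1$. The system
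\[
\dot q = \widehat F(q, v), \qquad \dot v = \Lambda (q^{\otimes 3} - v)
\]
has degree at most $2j - 1$. In the variable $w = v - q^{\otimes 3}$, it has the form \eqref{A1} with $P(q,0) = F(q)$.

After finitely many such steps we reach a system
\begin{equation} \label{A2}
\dot y = M_0 y + C_0(y), \qquad y \in R^{n'},
\end{equation}
with $M_0$ linear and $C_0$ homogeneous cubic. The original variable is a coordinate projection, $q = \pi_0 y$. Any odd field sufficiently close to \eqref{A2}, on a large ball and with enough derivatives, has a locally invariant odd graph over $2D$. Its reduced field is as close to $F$ in $C^{r+1}$ as we have prescribed.

This value of $n'$ is the one we use in Section \ref{Z} and in (H1), (H2).

\subsection{Proof of Theorem \ref{MT1}}

{\bf Choice of the coupling.} As $A_0$ is injective, there is $\Gamma_1$ with $|\Gamma_1 - \Gamma_0| < \rho/4$ such that $\Gamma_1 A_0$ has rank $n$. Composing $A_0$ with an automorphism of $R^{n'}$, we get a map $A$ with the same range and with $\Gamma_1 A = \pi_0$. Since $C_c$ is rich, there are linear maps $\Phi_c : R^N \to R^{n'}$ such that
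\[
\Phi_c A y = y, \qquad \Phi_c C_c(A y) = C_0(y) \quad \mbox{for all}\ y .
\]
This is a surjective linear system for $\Phi_c$, so its solution of minimal norm is continuous in $c$. Set
\[
M_1(c) = A M_0 \Phi_c - \Lambda (I - A \Phi_c),
\]
and consider
\begin{equation} \label{A3}
\dot b = M_1(c) b + C_c(b).
\end{equation}
In the variables $y = \Phi_c b$, $w = b - Ay \in \ker \Phi_c$, this system reads
\[
\dot y = M_0 y + \Phi_c C_c(Ay + w), \qquad \dot w = - \Lambda w + (I - A \Phi_c) C_c(Ay + w).
\]
It has the form \eqref{A1}, and for $w = 0$ its first equation is \eqref{A2}. We fix $\Lambda$ as in Section \ref{red}, uniformly for $c \in \mathcal{B}$.

{\bf Choice of the forcing.} By \eqref{Z1}, the continuous map
\[
c \mapsto c - \big( M(c) - \sigma^2 M_1(c),\ \Gamma(c) - \Gamma_1 \big)
\]
sends $\mathcal{B}$ into itself for small $\sigma$. Brouwer's theorem gives $c_\sigma$ with
\begin{equation} \label{A4}
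M(c_\sigma) = \sigma^2 M_1(c_\sigma), \qquad \Gamma(c_\sigma) = \Gamma_1 .
\end{equation}
Along a sequence $\sigma \to 0$, we have $c_\sigma \to c_*$, and $M(c_*) = 0$. By (H1) and (H2), Proposition \ref{PP1} applies at $c_*$.

{\bf The centre manifold.} For $c$ near $c_*$, we use the coordinates $b$ for which $\vH_b$ is the spectral projection of $\vH$. Projecting the induction equation, we get the exact identity
\[
\dot b = M(c) b + J_c \big( (\vu - \vu_c) \times \vH \big).
\]
On the manifold, $\vH = \vH_b + O(|b|^3)$ is odd in $b$, while $(\vu - \vu_c, \vt - \vt_c) = O(|b|^2)$ is even.

At $c = c_*$ we have $\dot b = O(|b|^3)$. The quadratic part of $(\vu, \vt)$ therefore solves the stationary linearized equations with the force $\Curl \vH_b \times \vH_b$. Up to a gradient, this force is $\Div (\vH_b \otimes \vH_b)$. Hence the cubic Taylor term of the reduced field at $c_*$ is $C_{c_*}(b)$.

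Now take $c = c_\sigma$, replace $b$ by $\sigma b$, and measure time in units of $\sigma^{-2}$. By \eqref{A4}, the rescaled reduced fields converge to \eqref{A3} with $c = c_*$. The convergence holds on every ball, with any prescribed number of derivatives. In the same sense, $\sigma^{-1} g(\vH) \to \Gamma_1 b$.

For small $\sigma$, the centre manifold thus contains the whole chain of slow manifolds constructed above. The last one is parametrized by $q \in 2D$ and carries an odd field close to $F$. On it, $b$ is close to $Ay$. So $\sigma^{-1} g(\vH)$ is an odd function of $q$, which is $C^{r+1}$--close to $\Gamma_1 A y = q$. We take this function as the new coordinate and restrict it to $D$. This defines $\Psi$ and $\widetilde F$.

{\bf Attraction and openness.} Consider a solution starting at distance $\epsilon$ from $\Psi(q_0)$. Apply the tracking property to each manifold of the chain in turn, for the systems modified by the cut--offs. We obtain solutions whose mutual distances are $O(\epsilon e^{-ct})$. The last one starts in $\Psi(D)$ and stays there, as $\widetilde F$ points inward. For small $\epsilon$, none of them leaves the region where the cut--offs are inactive. This proves attraction.

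Finally, with $\sigma$ fixed, the rescaled centre manifold and its vector field depend continuously on $(\vc{f}, Q) \in L^2$. The subsequent reductions apply to all nearby odd fields. The theorem is proved. \hfill $\Box$

\subsection{Proof of Theorem \ref{MT2}}

Choose a smooth function $\tau$ from the circle $\mathbb{S} = R/2\pi \mathbb{Z}$ onto $[T_0, T_1]$, whose distribution under the uniform measure is close to $\mathbb{P}$. Let $L$ be a large integer. Two elementary facts hold:
\begin{itemize}
\item As $L \to \infty$, the vector $(\theta, L \theta, \dots, L^{k-1} \theta)$ becomes uniformly distributed on $\mathbb{S}^k$. Hence the law of $(\tau(L^j \theta))_{j=0}^{k-1}$ is close to $\mathbb{P}^{\otimes k}$.
\item Prescribing the digits of $\theta/2\pi$ in base $L$, we can place each $L^j \theta$ within $2\pi/L$ of any given point. Hence $(\tau(L^j \theta))_j$ uniformly approximates any sequence in $[T_0, T_1]$.
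\end{itemize}

Consider the Smale solenoid map $\mathsf{s}(\theta, z) = (L \theta,\ \frac12 e^{i \theta} + \frac{z}{10 L})$ of the solid torus $\mathbb{S} \times \{ |z| < 1 \}$. Take two copies of the torus, labelled $\pm$, and suspend the map
\[
(\theta, z, \pm) \mapsto (\mathsf{s}(\theta, z), \mp)
\]
with return time $\tau(\theta)$. We obtain a smooth semiflow on a four--dimensional manifold, with a transitive hyperbolic attractor. The exchange of labels is a free involution commuting with it.

On this manifold, choose a smooth angle $\phi$ that changes by $\pi$ under the involution. We let $\phi$ equal $0$ on one sheet and $\pi$ on the other, except during a short time around each passage between the sheets. There, $\phi$ increases by $\pi$, and $\cos \phi$ has a simple zero exactly at the passage.

Complete the odd functions $(q_1, q_2, q_3) = (\sin \phi, 0, \cos \phi)$ to an odd embedding of a neighbourhood of the attractor into some $R^n$. For this, it suffices to add antisymmetrized cut--offs and cut--off coordinates of finitely many small charts. Extend the vector field to a tubular neighbourhood, with strong contraction in the normal directions. Extend it further so that it equals $-q$ for large $|q|$, and take its odd part. We get a field $F$ as in Definition \ref{DP1}, with the same hyperbolic attractor. Near the attractor, $F$ is transversal to $\{ q_3 = 0 \}$.

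We use three classical properties of transitive hyperbolic attractors, see \cite[Chapters 17, 18]{KatHas} and \cite{BowRue}:
\begin{itemize}
\item They persist under small $C^1$ perturbations, with an orbit equivalence close to the identity.
\item For $C^2$ fields, Lebesgue almost every orbit in a trapping neighbourhood is distributed according to one Sinai--Ruelle--Bowen measure.
\item This measure depends weakly continuously on the field in $C^2$.
\end{itemize}
For the solenoid, the measure projects to the uniform measure in $\theta$. By transversality, the return time to $\{ q_3 = 0 \}$ depends continuously on the point and on the field. Therefore the first three assertions of the theorem hold for $\vc{m} = (q_1, q_2, q_3)$, in a small open trapping neighbourhood $\mathcal{U}$ of the attractor, for every $\widetilde F$ sufficiently close to $F$ in $C^2$.

It remains to apply Theorem \ref{MT1} with $r = 2$, with $Y_i = x_i$ for $i \leq 3$, and with $n - 3$ further harmonic polynomials. The set $\mathcal{O} = \Psi(\mathcal{U})$ has all the required properties. \hfill $\Box$

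\end{document}
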